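\documentclass{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{hyperref}

\newcommand{\half}{\frac{1}{2}}
\newcommand{\thalf}{\tfrac{1}{2}}
\newcommand{\ep}{\epsilon}
\newcommand{\sym}{{\rm sym}}
\newcommand{\Ra}{\mathsf{R}}
\newcommand{\Lo}{\mathsf{L}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title[The regularized fourth moment of Eisenstein series]{On the regularized fourth moment of Eisenstein series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Djankovi\'c and Khan's asymptotic for the regularized fourth moment of the Eisenstein series on the modular surface. Integration by parts takes the place of their evaluation of a mean value of $L$-functions.
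\end{abstract}

\maketitle

\section{Introduction}

Let $\Gamma={\rm SL}(2,\mathbb{Z})$ and $X=\Gamma\backslash\mathbb{H}$, with measure $d\mu=y^{-2}dxdy$. The Random Wave Conjecture, which goes back to Berry \cite{ber} and to Hejhal and Rackner \cite{hejrac}, predicts that Laplace eigenfunctions on $X$ have Gaussian moments in the limit of large eigenvalue. The second moment is the subject of Quantum Unique Ergodicity, proved in \cite{luosar} for Eisenstein series and in \cite{lin,sou} for Hecke Maass cusp forms. For the fourth moment of cusp forms, the theory of $L$-functions gives the expected asymptotic under the Generalized Lindel\"of Hypothesis \cite{butkha}. Working instead with the Fourier expansion, Ki \cite{ki} obtained an essentially sharp upper bound, and a recent preprint of Zhu \cite{zhu} gives the asymptotic unconditionally.

Our subject is the Eisenstein series $E(z,\thalf+iT)$, whose fourth moment diverges. One remedy is truncation, for which see Spinu \cite{spi} and Humphries \cite{hum}. Another is Zagier's regularization \cite{zag}. Let $\cD$ be the standard fundamental domain and $\cD_Y$ its part with $y\le Y$. Suppose that $F$ is continuous on $X$ and differs from a finite sum $\sum_{\alpha\neq1} c_\alpha y^\alpha$ by a rapidly decaying function as $y\to\infty$. Then
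\begin{align}
\label{regdef} \int_X^{reg} F\,d\mu=\lim_{Y\to\infty}\Big(\int_{\cD_Y}F\,d\mu-\sum_\alpha c_\alpha\frac{Y^{\alpha-1}}{\alpha-1}\Big).
\end{align}
Djankovi\'c and Khan worked out in \cite{djakha} what the conjecture predicts for the regularized fourth moment, and confirmed the prediction in \cite{djakha2}. Their later asymptotic for the truncated series \cite{djakha3} depends on that result. We give a new proof of it, including the error term noted in \cite{djakha2}.

\begin{theorem}\label{main}
As $T\to\infty$, we have
\begin{align*}
\int_X^{reg}|E(z,\thalf+iT)|^4\,d\mu(z)=\frac{72}{\pi}\log^2T+O(\log^{5/3+\ep}T).
\end{align*}
\end{theorem}

\noindent In \cite{djakha2} this is deduced from the following mean value theorem, which for us will be a by-product.

\begin{theorem}\label{meanvalue}
Let $u_j$ run over an orthonormal basis of even and odd Hecke Maass cusp forms for $\Gamma$, with Laplace eigenvalues $\frac14+t_j^2$, $t_j>0$, and completed $L$-functions $\Lambda(s,u_j)$. Put $\xi(s)=\pi^{-s/2}\Gamma(s/2)\zeta(s)$. Then
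\begin{align*}
\sum_{j\ge1}\frac{\cosh(\pi t_j)}{2}\,\frac{|\Lambda(\half+2iT,u_j)|^2\Lambda(\half,u_j)^2}{L(1,\sym^2u_j)\,|\xi(1+2iT)|^4}=\frac{48}{\pi}\log^2T+O(\log^{5/3+\ep}T).
\end{align*}
\end{theorem}

The main term of this sum comes from the bulk of the range $0<t_j<2T$. Djankovi\'c and Khan evaluate the bulk using approximate functional equations, two applications of Kuznetsov's formula and two of Voronoi summation. We use no information about the $L$-values in the bulk, not even an upper bound.

The idea is to bring in the Eisenstein series $E_k$ of weight $2k$. Two integrations by parts show that, for $k$ small compared with $T$,
\begin{align*}
\frac13\int_X^{reg}|E_0|^4\,d\mu\approx\int_X^{reg}\big(2|E_kE_{k+1}|^2-|E_0E_1|^2\big)\,d\mu.
\end{align*}
The spectral expansion of the integral on the right is that of the fourth moment, except that the terms with $t_j\approx 2T\sin(\theta/2)$ are multiplied by about $\cos(2k+1)\theta$. Averaging over $k$ therefore removes the bulk. What survives is the polar contribution $\frac{24}{\pi}\log^2T$, together with two short ranges near $t_j=0$ and $t_j=2T$. We discard these with upper bounds of Ivi\'c \cite{ivi} and Jutila \cite{jut}, which is the only point at which results proved by a trace formula enter. The proof in \cite{djakha2} relies on the work of these authors for the same purpose, following \cite{hum}, and also on the hybrid moment bounds of Jutila and Motohashi \cite{jutmot}. Our ranges are short enough that the latter are not needed. Nor do we assume the reduction to $L$-functions in \cite[Theorem 1.1]{djakha}.

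Computing an integral of four automorphic forms in more than one way is an established technique. Bernstein and Reznikov \cite{berrez} used it to prove subconvexity. On compact surfaces, relations of the kind in Lemma \ref{parts} and the first assertion of Lemma \ref{poly} belong to the conformal bootstrap, where they serve to bound eigenvalues and triple products; see \cite{bonhin,bon,kmp,adve2} and especially \cite{adve}. We claim no novelty for such relations. Our contribution is the choice of a family whose average gives an asymptotic formula. The factor $3$ has the same origin as in Zygmund's theorem \cite{zyg} on the torus: four vectors of equal length in the plane which sum to zero form two opposite pairs.

Throughout, $T$ is large and $\ep>0$ is a small number whose value may change from line to line. Implied constants depend at most on $\ep$. Statements about rapid decay as $y\to\infty$ are for fixed $T$ and $k$, and no uniformity is needed in them.

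\section{Preliminaries}

\subsection{Raising and lowering operators}

A smooth function $f$ on $\mathbb{H}$ has weight $2k$ if $f(\gamma z)=(\frac{cz+d}{|cz+d|})^{2k}f(z)$ for all $\gamma\in\Gamma$, where $(c,d)$ is the bottom row of $\gamma$. On such functions the Maass operators
\begin{align*}
\Ra=iy\partial_x+y\partial_y+k,\qquad \Lo=-iy\partial_x+y\partial_y-k
\end{align*}
raise and lower the weight by $2$ (see \cite[section 2.1]{bump}). Both obey the product rule, and
\begin{align}
\label{comm} \overline{\Ra f}=\Lo\bar f,\qquad \Ra\Lo f-\Lo\Ra f=2kf.
\end{align}
In weight $0$ we have $\Lo\Ra=-\Delta$, where $\Delta=-y^2(\partial_x^2+\partial_y^2)$.

The constant term of $E(z,s)$ is $y^s+\varphi(s)y^{1-s}$, with $\varphi(s)=\xi(2s-1)/\xi(2s)$. Put $\omega_0=\xi(1+2iT)/|\xi(1+2iT)|$ and $\tau(n,T)=\sum_{ab=n}(a/b)^{iT}$. The function $E_0=\omega_0E(\cdot,\thalf+iT)$ is real, with Fourier expansion
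\begin{align}
\label{fourier} E_0(z)=\omega_0y^{\half+iT}+\bar\omega_0y^{\half-iT}+\frac{2\sqrt y}{|\xi(1+2iT)|}\sum_{n\ne0}\tau(|n|,T)K_{iT}(2\pi|n|y)e^{2\pi inx}.
\end{align}
For $k\ge0$ let $\lambda_k=T^2+(k+\thalf)^2$, and define $E_{k+1}$ by the first of the equations
\begin{align}
\label{ladder} \Ra E_k=\sqrt{\lambda_k}\,E_{k+1},\qquad \Lo E_{k+1}=-\sqrt{\lambda_k}\,E_k.
\end{align}
The second follows by induction from $\Delta E_0=\lambda_0E_0$, using \eqref{comm} and $\lambda_k-\lambda_{k-1}=2k$.

In weight $2k$ the operator $\Ra$ multiplies $y^{1/2\pm iT}$ by $k+\thalf\pm iT$, which has modulus $\sqrt{\lambda_k}$. So $E_k$ has constant term $\omega_ky^{1/2+iT}+\bar\omega_ky^{1/2-iT}$ with $|\omega_k|=1$. Set
\begin{align*}
F_k=|E_k|^2,\qquad \Phi_k(y)=2y+\omega_k^2y^{1+2iT}+\bar\omega_k^2y^{1-2iT},\qquad I_{k,l}=\int_X^{reg}F_kF_l\,d\mu.
\end{align*}
Then $F_k-\Phi_k$ and all its derivatives decay rapidly, and $I_{0,0}$ is the integral in Theorem \ref{main}.

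\begin{lemma}\label{parts}
We have $I_{0,0}=3I_{0,1}$, and for $k\ge1$,
\begin{align}
\label{key} \lambda_kI_{k,k+1}-\lambda_{k-1}I_{k-1,k}=kI_{k,k}.
\end{align}
\end{lemma}

\begin{proof}
Let $g$ be a product of four of the functions $E_k,\bar E_k$ ($k\ge0$), of total weight $2$. Up to a rapidly decaying function, $g$ is a finite sum $\sum c_\alpha y^\alpha$ with $\Re(\alpha)=2$, and $\Lo g$ is $\sum(\alpha-1)c_\alpha y^\alpha$. The form $g\,dz/y$ is $\Gamma$-invariant and has exterior derivative $-\Lo g\,d\mu$. Stokes' theorem gives
\begin{align*}
\int_{\cD_Y}\Lo g\,d\mu=\frac1Y\int_0^1g(x+iY)\,dx=\sum c_\alpha Y^{\alpha-1}+o(1).
\end{align*}
By \eqref{regdef}, the regularized integrals of $\Lo g$ and of its conjugate $\Ra\bar g$ vanish. The first assertion now follows from
\begin{align*}
\Lo(E_0^3\,\Ra E_0)=\lambda_0(3F_0F_1-F_0^2).
\end{align*}
For the second take $f=E_k^2$, which has weight $4k$. By \eqref{comm} and \eqref{ladder},
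\begin{align*}
\Lo(\bar f\,\Ra f)-\Ra(\bar f\,\Lo f)&=|\Ra f|^2-|\Lo f|^2-4k|f|^2\\
&=4\big(\lambda_kF_kF_{k+1}-\lambda_{k-1}F_{k-1}F_k-kF_k^2\big).\qedhere
\end{align*}
\end{proof}

\subsection{A three-term recurrence}

Each $F_k$ is obtained from $F_0$ by applying a polynomial in $\Delta$, and this polynomial is close to a Chebyshev polynomial.

\begin{lemma}\label{poly}
There are real polynomials $p_k$ with $p_k(0)=1$ such that $F_k=p_k(\Delta)F_0$. If $k\le T^{1/2}$ and $\nu=4\lambda_0\sin^2(\theta/2)$ with $\theta\in\mathbb{C}$, then
\begin{align}
\label{cos} |p_k(\nu)-\cos k\theta|\le k^4T^{-2}e^{k|\Im\theta|}.
\end{align}
\end{lemma}

\begin{proof}
For $f$ of any weight, the product rule gives
\begin{align*}
-\Delta|f|^2=|\Ra f|^2+|\Lo f|^2+\bar f\,\Lo\Ra f+f\,\overline{\Ra\Lo f}.
\end{align*}
Taking $f=E_k$, we find that $-\Delta F_0=2\lambda_0(F_1-F_0)$ and
\begin{align*}
-\Delta F_k=\lambda_k(F_{k+1}-F_k)-\lambda_{k-1}(F_k-F_{k-1})\qquad(k\ge1).
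\end{align*}
So the first assertion holds with $p_0=1$, $p_1=1-\nu/(2\lambda_0)=\cos\theta$, and
\begin{align*}
-\nu p_k=\lambda_k(p_{k+1}-p_k)-\lambda_{k-1}(p_k-p_{k-1}).
\end{align*}
Since $\lambda_k=\lambda_0+k(k+1)$, this says that $p_{k+1}-2p_k\cos\theta+p_{k-1}=r_k$, where
\begin{align*}
\lambda_0r_k=k(k-1)(p_k-p_{k-1})-k(k+1)(p_{k+1}-p_k).
\end{align*}
By induction on $k$,
\begin{align*}
p_k-\cos k\theta=\sum_{n=1}^{k-1}r_n\frac{\sin(k-n)\theta}{\sin\theta}.
\end{align*}
Let $\eta=|\Im\theta|$ and $C=\max_{k\le\sqrt T}|p_k|e^{-k\eta}$. In the sum we have $|r_n|\le4Cn^2T^{-2}e^{(n+1)\eta}$. The quotient of sines is a sum of $k-n$ exponentials, each of modulus at most $e^{(k-n-1)\eta}$. As $\sum_{n<k}n^2(k-n)\le k^4/12$, we get
\begin{align*}
|p_k-\cos k\theta|\le\tfrac13Ck^4T^{-2}e^{k\eta}\qquad(k\le T^{1/2}).
\end{align*}
Hence $C\le1+C/3$, and \eqref{cos} follows.
\end{proof}

We record two consequences for $k,l\le T^{1/2}$. Both $|\sin(\theta/2)|$ and $|\cos(\theta/2)|$ are at least $|\Im\theta|/2$, so
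\begin{align}
\label{pbound} |p_k(\nu)|\le2e^{k|\Im\theta|}\le2\exp\Big(T^{-\half}\min(|\nu|,|\nu-4\lambda_0|)^{\half}\Big).
\end{align}
Now let $\nu=\frac14+t^2$. If $0\le t\le2T$ then $\theta$ is real. If $t=2T+u$ with $u>0$, then the last exponent is at most $2\sqrt u+uT^{-1/2}+1\le u/2+O(1)$. Thus for all $t\ge0$,
\begin{align}
\label{wbound} (p_kp_l)(\tfrac14+t^2)\ll W(t),\qquad\text{where }W(t)=\max(1,e^{t-2T}).
\end{align}

\subsection{Spectral coefficients}

By the classical unfolding argument (see \cite[section 2]{luosar} or \cite[Lemma 4.1]{djakha}),
\begin{align}
\label{cusp} |\langle F_0,u_j\rangle|^2=\frac{\cosh(\pi t_j)}{2}\,\frac{|\Lambda(\half+2iT,u_j)|^2\Lambda(\half,u_j)^2}{L(1,\sym^2u_j)\,|\xi(1+2iT)|^4}.
\end{align}
Here $\Lambda(s,u_j)=\pi^{-s}\Gamma(\frac{s+it_j}{2})\Gamma(\frac{s-it_j}{2})L(s,u_j)$ for even $u_j$, and both sides vanish for odd $u_j$. For the continuous spectrum put
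\begin{align*}
b_k(y)=\int_0^1F_k(x+iy)\,dx-\Phi_k(y),\qquad Z_k(s)=\int_0^\infty b_k(y)y^{s-2}\,dy,
\end{align*}
for $\Re(s)$ large. From \eqref{fourier}, Ramanujan's identity for $\sum\tau(n,T)^2n^{-s}$ and the Mellin transform of $K_{iT}^2$, one obtains as in \cite{zag}
\begin{align}
\label{z0} Z_0(s)=\frac{\xi(s)^2\xi(s+2iT)\xi(s-2iT)}{\xi(2s)\,|\xi(1+2iT)|^2}.
\end{align}
Comparing the rapidly decaying parts of the constant terms in $F_k=p_k(\Delta)F_0$ shows that $b_k=p_k(\Delta)b_0$. So integration by parts gives
\begin{align}
\label{mult} \langle F_k,u_j\rangle=p_k(\tfrac14+t_j^2)\langle F_0,u_j\rangle,\qquad Z_k(s)=p_k(s(1-s))Z_0(s).
\end{align}
In particular $Z_k(s)=\varphi(s)Z_k(1-s)$. In the half-plane $\Re(s)\ge\thalf$, the function $Z_k$ has poles only at $1$ and $1\pm2iT$, and decays exponentially in vertical strips.

We collect the coefficients of $F_0$ in a positive measure on $t\ge0$:
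\begin{align*}
dm(t)=\sum_{j\ge1}|\langle F_0,u_j\rangle|^2\,\delta_{t_j}+\frac1{2\pi}|Z_0(\thalf+it)|^2\,dt.
\end{align*}

\section{The main term}

We now expand $I_{k,l}$ spectrally. The point is that the polar contribution does not depend on $k$ and $l$, to leading order. The case $k=l=0$ is essentially \cite[Theorem 1.1]{djakha}, which was proved there by deforming the Eisenstein series. We argue directly from Parseval's identity.

\begin{lemma}\label{parseval}
Let $M=\frac{24}{\pi}\log^2T$. Uniformly for $0\le k,l\le T^{1/2}$, we have
\begin{align*}
I_{k,l}=M+\int_0^\infty(p_kp_l)(\tfrac14+t^2)\,dm(t)+O(\log^{5/3+\ep}T).
\end{align*}
\end{lemma}

\begin{proof}
On $\cD$, let $F_k^\flat$ equal $F_k$ for $y\le1$ and $F_k-\Phi_k$ for $y>1$. Let
\begin{align*}
g_k(s)=\frac2{s-1}+\frac{\omega_k^2}{s-1-2iT}+\frac{\bar\omega_k^2}{s-1+2iT},
\end{align*}
which equals $\int_1^\infty\Phi_k(y)y^{-s-1}dy$ for $\Re(s)>1$. The powers of $y$ in $\Phi_k\Phi_l$ have bounded coefficients and exponents of real part $2$. So \eqref{regdef} and Mellin inversion give, for large $\sigma$,
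\begin{align}
\nonumber I_{k,l}&=\langle F_k^\flat,F_l^\flat\rangle+\int_1^\infty(b_k\Phi_l+b_l\Phi_k)\frac{dy}{y^2}+O(1)\\
\label{split} &=\langle F_k^\flat,F_l^\flat\rangle+\frac1{2\pi i}\int_{(\sigma)}(Z_kg_l+Z_lg_k)\,ds+O(1).
\end{align}

We need the spectral coefficients of $F_k^\flat$. Since $u_j$ has no constant term, $\langle F_k^\flat,u_j\rangle=\langle F_k,u_j\rangle$. For the Eisenstein series we follow \cite{zag}. The sum of $y^s\mathbf{1}_{y\le1}$ over $\Gamma_\infty\backslash\Gamma$ equals $E(z,s)-y^s\mathbf{1}_{y>1}$ on $\cD$. Unfolding it against $F_k$, we get for $\Re(s)$ large
\begin{align}
\nonumber \int_{\cD}F_k^\flat E(z,s)\,d\mu&=\int_0^1\!\!\int_0^1F_ky^s\,\frac{dxdy}{y^2}+\int_1^\infty\!\!\int_0^1\big(F_ky^s-\Phi_kE(z,s)\big)\frac{dxdy}{y^2}\\
\label{unfold} &=Z_k(s)-g_k(1-s)-\varphi(s)g_k(s).
\end{align}
Call this $A_k(s)$. The formula continues meromorphically because $F_k^\flat$ decays rapidly. Parseval's identity \cite[Theorem 15.5]{iwakow} reads
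\begin{align*}
\langle F_k^\flat,F_l^\flat\rangle=\frac3\pi\langle F_k^\flat,1\rangle\langle F_l^\flat,1\rangle+\sum_{j\ge1}\langle F_k,u_j\rangle\langle u_j,F_l\rangle+\frac1{4\pi i}\int_{(\half)}A_k(s)A_l(1-s)\,ds.
\end{align*}

Insert \eqref{unfold} and multiply out. By \eqref{mult}, the term $Z_k(s)Z_l(1-s)$ and the sum over $j$ together give $\int p_kp_l\,dm$. The terms with no factor $Z$ give $O(1)$, since on the critical line $|\varphi|=1$ and each $g_k$ has bounded $L^2$-norm. By $Z_k(s)=\varphi(s)Z_k(1-s)$ and the substitution $s\mapsto1-s$, the terms with one factor $Z$ give
\begin{align*}
-\frac1{2\pi i}\int_{(\half)}(Z_kg_l+Z_lg_k)\,ds.
\end{align*}
This combines with the integral in \eqref{split} to leave only residues:
\begin{align}
\label{residues} I_{k,l}=\int p_kp_l\,dm+\frac3\pi\langle F_k^\flat,1\rangle\langle F_l^\flat,1\rangle+\sum_{\alpha\in\{1,\,1\pm2iT\}}\operatorname*{res}_{s=\alpha}(Z_kg_l+Z_lg_k)+O(1).
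\end{align}

By \eqref{pbound} we have $p_k(s(1-s))\ll1$ within distance $\frac14$ of each of the three poles. On the circles $|s-1\mp2iT|=1/\log T$, Stirling's formula and the standard logarithmic bounds for $\zeta$ and $1/\zeta$ give $Z_0(s)\ll T^{-1/2+\ep}$. So the residues at $1\pm2iT$ are $O(1)$.

Near $s=1$, we write \eqref{z0} and \eqref{mult} as
\begin{align*}
Z_k(1+w)=\frac{h_k(w)}{w^2}\prod_\pm\frac{\xi(1\pm2iT+w)}{\xi(1\pm2iT)}=\frac{h_k(w)}{w^2}\Big(1+\ell_1w+\frac{\ell_1^2+\ell_2}{2}w^2+\cdots\Big).
\end{align*}
Here $h_k$ is holomorphic and $O(1)$ on $|w|\le\frac14$, with $h_k(0)=1/\xi(2)=6/\pi$, and
\begin{align*}
\ell_1&=2\Re\frac{\xi'}{\xi}(1+2iT)=\log T+O(\log^{2/3+\ep}T),\\
\ell_2&=2\Re\Big(\frac{\xi'}{\xi}\Big)'(1+2iT)\ll\log^{4/3+\ep}T.
\end{align*}
These estimates follow from Stirling's formula, Cauchy's inequality and the Vinogradov--Korobov bound $\frac{\zeta'}{\zeta}(s)\ll\log^{2/3+\ep}T$ for $|s-1-2iT|\le\log^{-2/3-\ep}T$ (see \cite[Theorem 8.29]{iwakow}). Since $g_l(1+w)-2/w$ is holomorphic and $O(1)$ on $|w|\le\frac14$, we get
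\begin{align*}
\operatorname*{res}_{s=1}Z_kg_l=\frac6\pi\log^2T+O(\log^{5/3+\ep}T).
\end{align*}
Also, $E(z,s)$ has residue $3/\pi$ at $s=1$, so taking residues in \eqref{unfold} gives
\begin{align*}
\langle F_k^\flat,1\rangle=\frac\pi3\operatorname*{res}_{s=1}Z_k+O(1)=2\log T+O(\log^{2/3+\ep}T).
\end{align*}
The second and third terms of \eqref{residues} therefore each equal $\frac{12}\pi\log^2T+O(\log^{5/3+\ep}T)$.
\end{proof}

\section{The error terms}

\subsection{The short ranges}

Our bulk range is the interval
\begin{align*}
\cB=[\,T^{4/7},\ 2T-T^{1/7}\,].
\end{align*}
To treat its complement we quote two upper bounds. For $1\le G\le N$ and $v\ge0$, Ivi\'c \cite{ivi} and Jutila \cite{jut} proved respectively that
\begin{align}
\label{ivic} &\sum_{N\le t_j\le N+1}L(\thalf,u_j)^3\ll N^{1+\ep},\\
\label{jutila} &\sum_{N\le t_j\le N+G}|L(\thalf+iv,u_j)|^2\ll(GN+v^{2/3})^{1+\ep}.
\end{align}
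We have removed the harmonic weights using $t_j^{-\ep}\ll L(1,\sym^2u_j)\ll t_j^\ep$ \cite{hofloc,iwa}. The central values are nonnegative \cite{katsar}, so \eqref{ivic} implies $L(\thalf,u_j)\ll t_j^{1/3+\ep}$. The following argument is a reduced version of the one in \cite[sections 3.6--3.7]{hum}.

\begin{lemma}\label{short}
The measure $m$ is finite, its continuous part has mass $O(T^{-1/6+\ep})$, and
\begin{align*}
\int_{t\notin\cB}W(t)\,dm(t)\ll T^{-1/21+\ep}.
\end{align*}
\end{lemma}

\begin{proof}
Apply Stirling's formula and $1/\zeta(1+iv)\ll\log(2+|v|)$ to \eqref{cusp} and \eqref{z0}. This gives
\begin{align*}
|\langle F_0,u_j\rangle|^2&\ll H(t_j)\,L(\thalf,u_j)^2|L(\thalf+2iT,u_j)|^2,\\
|Z_0(\thalf+it)|^2&\ll H(t)\,|\zeta(\thalf+it)|^4\prod_\pm|\zeta(\thalf+it\pm2iT)|^2,
\end{align*}
where
\begin{align*}
H(t)=\frac{(T+t)^\ep\,W(t)^{-\pi}}{(1+t)\,Q(t)^{1/2}},\qquad Q(t)=(2T+t)(1+|2T-t|).
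\end{align*}
The factor $W^{-\pi}$ absorbs $W$. Together with the convexity bounds and Weyl's law, it also makes the range $t>2T+T^{1/7}$ negligible.

Weyl's bound $\zeta(\thalf+iv)\ll(1+|v|)^{1/6+\ep}$ shows that the product over $\pm$ is $O(Q(t)^{1/3+\ep})$. Since $Q(t)\ge T$, the rest of the continuous part of $W\,dm$ has mass
\begin{align*}
\ll T^{-1/6+\ep}\int_0^{3T}\frac{|\zeta(\half+it)|^4}{1+t}\,dt\ll T^{-1/6+\ep},
\end{align*}
by the classical bound $\int_0^N|\zeta(\thalf+it)|^4dt\ll N^{1+\ep}$.

For $1\le N\le T^{4/7}$, the cusp forms with $N\le t_j\le2N$ contribute, by the pointwise bound for $L(\thalf,u_j)$ and \eqref{jutila},
\begin{align*}
\ll\frac{T^\ep}{NT}\,N^{2/3}(N^2+T^{2/3})\ll T^{-1/21+\ep}.
\end{align*}
All $t_j$ exceed $1$, so summing dyadically disposes of $t_j<T^{4/7}$.

Finally consider $N\le t_j\le N+1$, where $N$ is an integer and $U=1+|2T-N|\ll T^{1/7}$. The convexity bound $|L(\thalf+2iT,u_j)|^4\ll Q(t_j)^{1+\ep}$ and \eqref{jutila} give $\sum|L(\thalf+2iT,u_j)|^6\ll T^{2+\ep}U$ on this interval. By H\"older's inequality and \eqref{ivic}, the interval contributes
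\begin{align*}
\ll\frac{T^\ep}{T^{3/2}U^{1/2}}\,T^{2/3}(T^2U)^{1/3}=T^{-1/6+\ep}U^{-1/6}.
\end{align*}
The sum over $N$ is $O(T^{-1/6+5/42+\ep})=O(T^{-1/21+\ep})$.
\end{proof}

\subsection{The bulk range: averaging over the weight}

We can now prove both theorems. Let $B=m(\cB)$, about which we know only that it is finite, and put
\begin{align*}
K=\lfloor T^{10/21}\rfloor,\qquad \cE=\log^{5/3+\ep}T+T^{-1/21}B.
\end{align*}
For $t\in\cB$ define $\theta\in(0,\pi)$ by $\frac14+t^2=4\lambda_0\sin^2(\theta/2)$. Then
\begin{align}
\label{sine} \sin\theta\gg T^{-2}\,t\,(4T^2-t^2)^{\half}\gg T^{-3/7}.
\end{align}
In Lemma \ref{parseval}, we use \eqref{cos} on $\cB$, and \eqref{wbound} with Lemma \ref{short} outside $\cB$. For $0\le k,l\le K$ this gives
\begin{align}
\label{ikl} I_{k,l}=M+\int_\cB\cos k\theta\,\cos l\theta\;dm+O(\cE).
\end{align}
In particular $I_{k,l}\ll\log^2T+B$. Summing \eqref{key}, we have
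\begin{align*}
\lambda_kI_{k,k+1}=\lambda_0I_{0,1}+\sum_{n=1}^knI_{n,n}.
\end{align*}
Since $\lambda_k=\lambda_0+k(k+1)$ and $K^2/\lambda_0\le T^{-1}$, it follows that $I_{k,k+1}=I_{0,1}+O(\cE)$ for $0\le k<K$. Now $I_{0,1}=\frac13I_{0,0}$ by Lemma \ref{parts}, and
\begin{align*}
2\cos k\theta\,\cos(k+1)\theta-\cos\theta=\cos(2k+1)\theta.
\end{align*}
So \eqref{ikl} yields
\begin{align*}
\tfrac13I_{0,0}=2I_{k,k+1}-I_{0,1}+O(\cE)=M+\int_\cB\cos(2k+1)\theta\;dm+O(\cE).
\end{align*}
We average this over $0\le k<K$. By \eqref{sine},
\begin{align*}
\frac1K\sum_{k=0}^{K-1}\cos(2k+1)\theta=\frac{\sin2K\theta}{2K\sin\theta}\ll T^{-1/21}
\end{align*}
on $\cB$. As $m$ is positive, we conclude that
\begin{align}
\label{three} I_{0,0}=3M+O(\cE).
\end{align}

On the other hand, \eqref{ikl} with $k=l=0$ says that $I_{0,0}=M+B+O(\cE)$. Hence
\begin{align*}
B=2M+O\big(\log^{5/3+\ep}T+T^{-1/21}B\big).
\end{align*}
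For large $T$ this forces $B\ll\log^2T$, so that $\cE\ll\log^{5/3+\ep}T$. Thus \eqref{three} is Theorem \ref{main}. By \eqref{cusp} and Lemma \ref{short}, the sum in Theorem \ref{meanvalue} equals $B+O(1)=2M+O(\log^{5/3+\ep}T)$, which proves that theorem as well. \qed

\end{document}
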